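\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lto}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Pic}{\mathcal{P}\mathit{ic}}
\newcommand{\shom}{\mathcal{H}\mathit{om}}
\newcommand{\dimv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
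\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Spectral data for twisted quiver bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The traces of a twisted quiver bundle around oriented cycles define
  Schmitt's generalization of the Hitchin map. Lee and Pe\'on-Nieto
  found a spectral correspondence for cyclic quivers and asked what
  happens for other quivers. We describe the fibre through a general
  quiver bundle on a curve, for every quiver and every rank vector. In
  the essential new case, the fibre is the product of the Picard stack
  of the curve with smooth quiver Grassmannians. An inequality between
  degrees shows that, in the degree of the original bundle, it is a
  finite union of Jacobians. The remaining cases are obtained from this
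  one and the cyclic one by explicit extensions. We also show that
  every projective variety is a factor of a component of some special
  fibre.
\end{abstract}

\section{Introduction}

Let $Q$ be a finite quiver, with vertices $Q_0$ and arrows
$a\colon ta\to ha$, and let $X$ be a smooth connected projective curve
over $\CC$. Choose a non-zero vector bundle $M_a$ on $X$ for each
arrow. A \emph{twisted $Q$-bundle} $E$ is a family of vector bundles
$E_i$, for $i\in Q_0$, together with maps
\[
  \phi_a\colon M_a\otimes E_{ta}\lto E_{ha}.
\]
Composing these maps around oriented cycles and taking traces, one
obtains sections of fixed vector bundles on $X$. This is the
\emph{Hitchin map} for quiver bundles, introduced by Schmitt
\cite{schmitt}.

Its fibres are understood in several examples. If $Q$ is a single loop
twisted by a line bundle, then $E$ is a Higgs bundle, and the general
fibre consists of the line bundles on a spectral curve, by Hitchin
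\cite{hitchin} and Beauville, Narasimhan and Ramanan \cite{bnr}. The
oriented cycle of length two gives $\mathrm{U}(p,q)$-Higgs bundles,
whose spectral data for $p=q$ were found by Schaposnik
\cite{schaposnik}. For oriented cycles of any length, Lee and
Pe\'on-Nieto \cite{lee-peon} have recently established a correspondence
with sheaves on a noncommutative surface. They raise the problem of
finding the spectral correspondence for other quivers, that is, of
describing the fibres of Schmitt's map.

In all these examples the traces are those of the powers of one
endomorphism. As soon as two cycles meet, the corresponding
endomorphisms need not commute, and there are no common eigenlines to
parametrize. The purpose of this paper is to describe the general fibre
nevertheless, with no restriction on the quiver or on the ranks.
`General' refers to an explicit transversality condition. It holds for
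a general choice of the $\phi_a$ whenever the bundles in which they
take values are globally generated (Proposition~\ref{prop:bertini}).

We now outline the results. The main new case is that in which the
representation $E_x$ is simple for all $x\in X$ outside a finite set
$D$. We first determine the structure of the representations which
occur at the points of $D$ (Proposition~\ref{prop:divisor}). From this
we deduce that the Hitchin fibre through $E$ is isomorphic, as a stack,
to
\[
  \Pic(X)\times\prod_{x\in D}\Gr(E_x),
\]
where $\Gr(E_x)$ is the scheme of non-zero subrepresentations of $E_x$
(Theorem~\ref{thm:hecke}). These schemes are smooth, but they may have
positive dimension. We then prove an inequality between degrees, which
shows that the part of the fibre having the same degrees as $E$ is a
finite union of copies of the Jacobian of $X$, and we list its
components (Theorem~\ref{thm:degree}). Finally, for an arbitrary quiver
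and rank vector, we show that every bundle in the fibre has a canonical
filtration. Its factors are of the kind just described, or come from
spectral curves, or are plain vector bundles, and they are joined by
sections of explicit coherent sheaves (Theorem~\ref{thm:general}). This
last result describes the points of the fibre, and not its structure as
a stack.

We close with the sources of our methods. The basic tool is the two
term complex which computes homomorphisms and extensions. It is due to
Ringel \cite{ringel} for representations and to Gothen and King
\cite{gothen-king} for twisted quiver bundles. We combine it with
Schofield's treatment of subrepresentations of general representations
\cite{schofield}, where the linear form of Section~\ref{sec:jacobians}
also appears. The contraction in Section~\ref{sec:representations} is a
version of one of Bocklandt's reduction steps \cite{bocklandt}. The
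comparison of stable lattices in a simple module goes back to Ribet
\cite{ribet}, and the description of a Hitchin fibre by a Picard stack
and local factors follows the pattern of Ng\^o's product formula
\cite{ngo}.

\section{General representations}
\label{sec:representations}

In this section there is no curve, and representations are taken in
finite dimensional complex vector spaces. We write $\Rep(\alpha)$ for
the space of representations of dimension vector $\alpha$, with its
action of $G_\alpha=\prod_i\GL(\alpha_i)$. The representation of
dimension vector $\epsilon_i$ with zero maps is denoted by $S_i$.

For representations $(U,\phi)$ and $(V,\psi)$, the map
\begin{equation}
  \label{eq:complex}
  \bigoplus_i\Hom(U_i,V_i)\lto\bigoplus_a\Hom(U_{ta},V_{ha}),
  \qquad (f_i)\longmapsto(f_{ha}\phi_a-\psi_af_{ta})
\end{equation}
has kernel $\Hom(U,V)$ and cokernel $\Ext^1(U,V)$; see \cite{ringel}.
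Thus $\Ext^1$ is right exact in each variable, and
$\dim\Hom-\dim\Ext^1$ is given by the Euler form
\[
  \langle e,f\rangle=\sum_ie_if_i-\sum_ae_{ta}f_{ha}.
\]
These facts hold over any field.

Fix $\alpha$ and discard the vertices where it vanishes. Let $Q^\circ$
be obtained from $Q$ by deleting the arrows which lie on no oriented
cycle. By a \emph{block} we mean a connected component of $Q^\circ$
which has at least one arrow. A block is \emph{cyclic} if it is a
single oriented cycle, possibly a loop. Put
\[
  \inn(e)_i=\sum_{ha=i}e_{ta},\qquad \out(e)_i=\sum_{ta=i}e_{ha},
\]
summing over the arrows of $Q^\circ$. The dimension vectors
$e\leq\alpha$ such that
\begin{equation}
  \label{eq:inout}
  e\leq\inn(e)\quad\text{and}\quad e\leq\out(e)
\end{equation}
are closed under componentwise maximum, so there is a largest one. Call
it $\beta$, let $\beta_c$ be its restriction to the block $c$, and put
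$\gamma=\alpha-\beta$. The vector $\beta$ is positive on every block
and zero elsewhere. If there is a loop at $i$, then $\gamma_i=0$.

On a cyclic block, $\beta_c=(n,\dots,n)$, and a general representation
of this dimension is a sum of $n$ distinct simple representations of
dimension $(1,\dots,1)$. On any other block, a general representation
of dimension $\beta_c$ is simple. Indeed, Le Bruyn and Procesi
\cite[Theorem~4]{lebruyn-procesi} proved that if the support of $e$ is
strongly connected, has an arrow and is not an oriented cycle, then
there is a simple representation of dimension $e$ if and only if
\eqref{eq:inout} holds.

We pass from $\alpha$ to $\beta$ as follows. Given a representation
$N$, first forget the arrows outside $Q^\circ$. If
$\alpha_i>\inn(\alpha)_i$, then there is no loop at $i$. Replace $N_i$
by the source of the natural map
\[
  \iota\colon\bigoplus_{ha=i}N_{ta}\lto N_i,
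\]
taking the inclusions as incoming maps and composing the outgoing maps
with $\iota$. There is a dual step if $\alpha_i>\out(\alpha)_i$. Each
step lowers the dimension vector and leaves it at least $\beta$, so the
process ends at $\beta$. We fix an order of the steps, and call the
result $\rho(N)=(\rho_c(N))_c$ the \emph{contraction} of $N$. It has
the same traces around oriented cycles as $N$.

\begin{lemma}
  \label{lem:contraction}
  Outside a closed subset of codimension at least two, the morphism
  \[
    \rho\colon[\Rep(\alpha)/G_\alpha]\lto
    \prod_c[\Rep(\beta_c)/G_{\beta_c}]
  \]
  is smooth, and $N$ has the same composition factors as
  $\rho(N)\oplus\bigoplus_iS_i^{\gamma_i}$.
\end{lemma}

\begin{proof}
  It is enough to consider one step. Forgetting arrows is a linear
  projection, and amounts to taking the associated graded of a
  filtration of $N$. In the second kind of step, $\iota$ is injective
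  outside codimension $\alpha_i-\inn(\alpha)_i+1\geq2$. There the new
  representation is a subrepresentation of $N$, with quotient a sum of
  copies of $S_i$. Smoothness holds because, up to a change of basis at
  $i$, the incoming maps of every nearby representation are the
  inclusions, and because composition with $\iota$ is a surjective
  linear map on the outgoing maps. The last kind of step is dual.
\end{proof}

We call the vectors $\beta_c$, and the vectors $\gamma_i\epsilon_i$
with $\gamma_i>0$, the \emph{parts} of $\alpha$.

\begin{lemma}
  \label{lem:order}
  The parts of $\alpha$ can be numbered $u_1,\dots,u_s$ so that
  $\langle u_j,u_l\rangle=0$ for $j<l$. In particular, a general
  representation of any non-zero dimension vector has a composition
  factor $W$ such that $\Ext^1(W,W')=0$ for all its composition factors
  $W'\not\cong W$.
\end{lemma}

\begin{proof}
  Distinct parts $u$ and $v$ satisfy $\langle u,v\rangle\leq0$, either
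  because their supports are disjoint or by \eqref{eq:inout}. Draw an
  arrow $u\to v$ if the inequality is strict. We must show that this
  graph has no oriented cycle.

  A shortest cycle is supported in one block $c$. Either it comes from
  an oriented cycle $i_1\to\dots\to i_r\to i_1$ of $Q$, or it passes
  through $\beta_c$ and comes from a path $i_1\to\dots\to i_r$ with
  $\beta_{i_1}<\inn(\beta)_{i_1}$ and $\beta_{i_r}<\out(\beta)_{i_r}$.
  In both cases the $i_j$ are distinct and $\gamma_{i_j}>0$. Then
  $\beta+\sum_j\epsilon_{i_j}$ is at most $\alpha$ and satisfies
  \eqref{eq:inout}, contrary to the maximality of $\beta$.

  For the last assertion, use Lemma~\ref{lem:contraction} and take $W$
  from the first part. Two distinct factors belonging to the same part
  can only occur on a cyclic block, where their Euler form is zero.
\end{proof}

Let $\Gr_e(N)$ be the projective scheme of subrepresentations of $N$ of
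dimension $e$, and put $\Gr(N)=\coprod_{e\neq0}\Gr_e(N)$. Its tangent
space at $U$ is $\Hom(U,N/U)$. For a representation $N$ which is not
simple, we consider two conditions.
\begin{itemize}
\item[(A)] The socle $S$ and the top $T$ of $N$ are simple, and each
  occurs exactly once as a composition factor of $N$.
\item[(B)] The scheme $\Gr(N)$ is smooth, and $\Ext^1(U,N/U)$ has
  dimension one for every subrepresentation $U\neq0,N$.
\end{itemize}
Under (A) we have $S\not\cong T$, and no proper subrepresentation has a
factor $T$. It follows that $\End(N)=\CC$ and that $\Hom(N/U,U)=0$ for
all $U$.

The next result controls all the degenerations that a general quiver
bundle can have.

\begin{proposition}
  \label{prop:divisor}
  Suppose that $\Rep(\alpha)$ contains a simple representation. Let
  $\Delta$ be an irreducible component of codimension one of the locus
  of non-simple representations. Then a general $N\in\Delta$ satisfies
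  {\rm(A)} and {\rm(B)}, and the tangent space $T_N\Delta$ is the kernel
  of the natural map
  \[
    \Rep(\alpha)\lto\Ext^1(N,N)\lto\Ext^1(S,T).
  \]
\end{proposition}

\begin{proof}
  The pairs $(N,U)$ with $U\in\Gr_e(N)$ form a vector bundle over a
  product of Grassmannians. Let $p_e$ be its projection to
  $\Rep(\alpha)$. This is proper, and by \eqref{eq:complex} the image
  of its differential at $(N,U)$ is the kernel of the surjection
  $\Rep(\alpha)\to\Ext^1(U,N/U)$.

  Let $N\in\Delta$ be general, and suppose that it has a
  subrepresentation of dimension $e\neq0,\alpha$. The image of $p_e$ is
  an irreducible proper closed subset containing $\Delta$, so it equals
  $\Delta$. By generic smoothness, $\Gr_e(N)$ is smooth and
  \begin{equation}
    \label{eq:tangent}
    T_N\Delta=\ker\bigl(\Rep(\alpha)\to\Ext^1(U,N/U)\bigr)
  \end{equation}
  for every $U\in\Gr_e(N)$. This proves (B).

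  Use the trace pairing to write an equation of $T_N\Delta$ as a family
  $\omega\neq0$ of maps $\omega_a\colon N_{ha}\to N_{ta}$. By
  \eqref{eq:tangent}, $\omega$ annihilates every element of
  $\Rep(\alpha)$ which preserves $U$. This means that $\omega_a$
  vanishes on $U_{ha}$ and takes values in $U_{ta}$. The same $\omega$
  serves for all $U\neq0,N$. Hence the sum $N^+$ of all proper
  subrepresentations is proper, and the intersection $S$ of all non-zero
  subrepresentations is non-zero. Thus the socle $S$ and the top
  $T=N/N^+$ are simple.

  Moreover, $\omega$ comes from a linear form on
  $\bigoplus_a\Hom(S_{ta},T_{ha})$. Since $\Delta$ is invariant, this
  form descends to $\Ext^1(S,T)$, which is therefore non-zero. It is a
  quotient of each of the lines $\Ext^1(S,N/S)$ and $\Ext^1(N^+,T)$, so
  it is isomorphic to both. This gives the assertion about $T_N\Delta$.

  It remains to find the multiplicities of $S$ and $T$. Put
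  $N'=N^+/S$. The variety of representations with a flag of the same
  dimensions as $S\subset N^+$ is irreducible, and it maps generically
  one-to-one onto $\Delta$. So $(S,N',T)$ is a general triple of
  representations of their dimension vectors. If $S\cong T$, then their
  orbit is dense and $\Ext^1(S,T)=0$, which is false. Thus
  $\Hom(S,T)=0$. Also $\Hom(S,N/S)=0$ and $\Hom(N^+,T)=0$, because $S$
  and $N^+$ are isolated points of the smooth scheme $\Gr(N)$. The long
  exact sequences now show that $\Hom$ and $\Ext^1$ both vanish on the
  pairs $(S,N')$ and $(N',T)$.

  If $S$ is not a factor of $N'$, then
  $0=\langle\dimv S,\dimv N'\rangle=-\sum_W\dim\Ext^1(S,W)$, summed over
  the factors of $N'$, and so $T$ is not a factor either. The converse
  is dual. Suppose then that both are factors of $N'$, so that $N$ and
  $N'$ have the same set of factors. Choose $W$ as in
  Lemma~\ref{lem:order}, applied to $N'$. Then $N$ has a
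  subrepresentation $U$ such that all factors of $U$, and no factors of
  $N/U$, are isomorphic to $W$. We have $U\neq0,N$ and
  $\Ext^1(U,N/U)=0$, contradicting (B).
\end{proof}

\section{The Hitchin map}
\label{sec:hitchin}

We return to the curve $X$. Trivializing the $M_a$ near a point $x$
turns a twisted $Q$-bundle into an untwisted bundle for the quiver with
$\rk M_a$ copies of each arrow $a$. In particular, its fibre $E_x$ is a
representation of that quiver. From now on, the notions of
Section~\ref{sec:representations} refer to this enlarged quiver. For
example, all the $M_a$ on a cyclic block are line bundles.

Let $\MM_\alpha$ be the stack of twisted $Q$-bundles of rank vector
$\alpha$. It is algebraic and locally of finite type. An oriented cycle
$a_m\cdots a_1$ gives a trace in
$H^0(X,M_{a_m}^*\otimes\dots\otimes M_{a_1}^*)$. The Hitchin map
records the traces of the cycles of length at most
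$(\sum_i\alpha_i)^2$. By \cite[Theorem~1]{lebruyn-procesi}, all other
traces are locally polynomials in these. We write $\MM(E)$ for the
fibre through $E$. It is the closed substack of families all of whose
traces equal those of $E$.

Call $E$ \emph{generically simple} if $E_x$ is simple for all $x$
outside a finite set $D$, which we take to be as small as possible.
Such a bundle has no non-zero proper saturated subobject, so it is
stable for every choice of stability parameters. Let $t$ be a local
coordinate at $x\in D$. In local trivializations, write
$\phi=\phi_0+t\phi_1+\cdots$. Then $\phi_1$ defines a class in
$\Ext^1(E_x,E_x)$.

\begin{definition}
  A generically simple bundle $E$ is \emph{regular} if, for each
  $x\in D$, the representation $E_x$ satisfies (A) and the image of
  $\phi_1$ in $\Ext^1(S,T)$ is non-zero. It is \emph{transverse} if, in
  addition, each such $E_x$ satisfies (B).
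\end{definition}

A change of trivializations alters $\phi_1$ by a coboundary and by maps
which preserve $S$. So the definition does not depend on them.

On a cyclic block with ranks $(n,\dots,n)$, put $M=\bigotimes_aM_a$.
The composites $M\otimes E_i\to E_i$ around the cycle all have the same
characteristic polynomial. It defines a spectral curve
$\pi\colon Y\to X$ in the total space of $M^*$, with a tautological
section $\lambda$ of $\pi^*M^*$. We call $Y$ \emph{transverse} if it is
smooth and $\lambda$ has only simple zeros on it.

The contraction makes sense for bundles: one replaces $E_i$ by
$\bigoplus_{ha=i}M_a\otimes E_{ta}$, or dually by
$\bigoplus_{ta=i}M_a^*\otimes E_{ha}$. We say that $E$ \emph{has
transverse contraction} if $\rho_c(E)$ is transverse for every
non-cyclic block, and has a transverse spectral curve for every cyclic
block. If $Q$ is one non-cyclic block and $\alpha=\beta$, this just
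says that $E$ is transverse.

\begin{proposition}
  \label{prop:bertini}
  Fix vector bundles $E_i$ such that
  $\shom(M_a\otimes E_{ta},E_{ha})$ is globally generated for every
  arrow $a$. Then, for general $\phi$, the twisted $Q$-bundle
  $(E_i,\phi_a)$ has transverse contraction.
\end{proposition}

\begin{proof}
  A subvariety of $\Rep(\alpha)$ which is invariant under
  $G_\alpha\times\prod_a\GL(\rk M_a)$ defines a subvariety of the total
  space of $\bigoplus_a\shom(M_a\otimes E_{ta},E_{ha})$. By Bertini's
  theorem, a general section avoids it if it has codimension at least
  two, and meets it transversally if it is a reduced divisor. By
  Lemma~\ref{lem:contraction}, $\rho_c(E)$ has the same properties with
  respect to any finite collection of invariant subvarieties of
  $\Rep(\beta_c)$. For a non-cyclic block, the result now follows from
  Proposition~\ref{prop:divisor}, whose conclusions are invariant under
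  these groups.

  For a cyclic block, the characteristic polynomial gives a map
  $\Rep(\beta_c)\to\CC^n$. It is smooth wherever at most one arrow is
  singular and the product around the cycle has a cyclic vector, hence
  outside codimension two. Thus the discriminant and the determinant of
  this product have simple zeros on $X$. The first fact makes $Y$
  smooth, and the second makes the zeros of $\lambda$ simple.
\end{proof}

\section{Hecke modifications}
\label{sec:hecke}

Let $E$ be generically simple. Given subrepresentations
$U_x\subset E_x$ for $x\in D$, we may form the twisted $Q$-bundle
\[
  E_U=\ker\Bigl(E\lto\bigoplus_{x\in D}E_x/U_x\Bigr).
\]
This construction works in families. It does not change the traces,
since $E_U$ agrees with $E$ away from $D$, and neither does tensoring
by a line bundle. Our main theorem says that these two operations
account for the whole fibre, without repetition. We write $\Pic(X)$ for
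the stack of line bundles on $X$.

\begin{theorem}
  \label{thm:hecke}
  If $E$ is regular, then the morphism
  \[
    \Pic(X)\times\prod_{x\in D}\Gr(E_x)\lto\MM(E),
    \qquad(\mathcal{L},U)\longmapsto\mathcal{L}\otimes E_U
  \]
  is an isomorphism of stacks. In particular, $\MM(E)$ is smooth if $E$
  is transverse.
\end{theorem}

The proof rests on three lemmas. Fix $x\in X$ and a local coordinate
$t$. Let $R$ be the local ring at $x$, let $K$ be the function field of
$X$, and let $L$ be the stalk of $\bigoplus_iE_i$ at $x$. Put
$N=L/tL=E_x$. After trivializing the $M_a$, the path algebra $\Lambda$
of the enlarged quiver acts on $L$.

\begin{lemma}
  \label{lem:order-contains}
  The image $P$ of $\Lambda\otimes R$ in $\End_R(L)$ contains
  $t\End_R(L)$.
\end{lemma}

\begin{proof}
  If $N$ is simple, then $P=\End_R(L)$ by Burnside's theorem and
  Nakayama's lemma. Otherwise, put
  \[
    J=\{y\in\End_\CC(N): ty\in P+t^2\End_R(L)\}.
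  \]
  By Nakayama's lemma it suffices to show that $J=\End_\CC(N)$. Now $J$
  is a sub-bimodule of $N\otimes N^*$, and the top of this bimodule is
  the simple bimodule $T\otimes S^*$. So we need only find $y\in J$
  which induces a non-zero map $S\to T$.

  Let $\Lambda'$ be the image of $\Lambda$ in $\End_\CC(L/t^2L)$. Choose
  idempotents $e_S,e_T\in\Lambda'$ lifting the central idempotents of
  its semisimple quotient which belong to $S$ and $T$. By (A) we have
  $e_SN=S$, so $e_T\Lambda'e_S$ annihilates $N$. Each of its elements
  therefore acts on $L/t^2L$ as $ty$, for some $y\in J$.

  The module $L/t^2L$ is the self-extension of $N$ given by $\phi_1$.
  Pulling back to $S$ and pushing forward to $T$, we obtain a
  subquotient $V$ and an exact sequence $0\to T\to V\to S\to0$. It does
  not split, because $E$ is regular. If $e_T\Lambda'e_S$ annihilated
  $V$, then $\Lambda'e_SV$ would be a complement to $T$. Hence one of
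  the elements $y$ is as required.
\end{proof}

Let $A$ be a local Artin $\CC$-algebra with residue field $\CC$. A
subscript $A$ denotes the tensor product with $A$ over $\CC$, and a bar
denotes reduction modulo its maximal ideal. Put $W=L\otimes_RK$. The
next lemma is standard (compare \cite{carayol}).

\begin{lemma}
  \label{lem:traces}
  The generic fibre $W'$ of any $A$-point of $\MM(E)$ is isomorphic to
  $W_A$, by an isomorphism which is unique up to a unit of $K_A$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:order-contains}, $\Lambda\otimes K$ maps onto
  $\End_K(W)$. The reduction of $W'$ has the same character as the
  simple module $W$, so it is isomorphic to $W$. By Nakayama's lemma,
  $\Lambda\otimes K_A$ maps onto both $\End_{K_A}(W_A)$ and
  $\End_{K_A}(W')$. The two kernels coincide, since each is the radical
  of the common trace form. The resulting isomorphism of matrix
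  algebras over the local ring $K_A$ is induced by an isomorphism
  $W_A\to W'$, unique up to a unit.
\end{proof}

By a \emph{lattice} in $W_A$ we mean a $\Lambda$-stable
$R_A$-submodule which is generated by a basis of $W_A$. Its
\emph{content} is the $R_A$-submodule of $K_A$ generated by the
coordinates of its elements in a basis of $L$.

\begin{lemma}
  \label{lem:lattice}
  The content of a lattice $L'$ is generated by a unit $u$ of $K_A$. We
  have $tL_A\subset u^{-1}L'\subset L_A$, and $u^{-1}L'/tL_A$ is an
  $A$-point of $\Gr(N)$.
\end{lemma}

\begin{proof}
  Let $I$ be the content. Lemma~\ref{lem:order-contains} gives
  \begin{equation}
    \label{eq:sandwich}
    tIL_A=t\End_{R_A}(L_A)\,L'\subset L'\subset IL_A.
  \end{equation}
  So the inclusions follow from the first assertion. The inclusion
  $u^{-1}L'\subset L_A$ of flat $A$-modules remains injective after
  reduction, so its cokernel is flat. The reduction of $u^{-1}L'$ has
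  content $R$, so it is not $tL$. This gives the point of $\Gr(N)$.

  We prove the first assertion by induction on the length of $A$. It is
  clear for $A=\CC$. Otherwise choose $\varepsilon\neq0$ in the maximal
  ideal of $A$ and annihilated by it. By induction we may multiply $L'$
  by a unit so that its content modulo $\varepsilon$ is
  $R_A/\varepsilon R_A$, and so that $1\in I$. Then
  $I=R_A+\varepsilon I_1$, where $I_1\subset K$ is an $R$-module
  containing $R$. If $I_1=R$, we are done.

  If not, then $t^{-1}\in I_1$, and \eqref{eq:sandwich} gives
  $\varepsilon L_A\subset L'$. Since $L'$ is generated by a basis, we
  have $L'\cap\varepsilon W_A=\varepsilon L'$, and hence
  $\overline{L'}=L$. By Nakayama's lemma, $L'$ and $L_A$ agree modulo
  $\varepsilon$. Thus $L'=(1+\varepsilon y)L_A$ for some
  $y=(y_i)\in\bigoplus_i\End_K(W_i)$. Stability under $\Lambda$ says
  that the maps $y_{ha}\phi_a-\phi_ay_{ta}$ have no pole. If $y$ has a
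  pole, its leading coefficient is therefore an endomorphism of $N$,
  hence a scalar. Subtracting scalars repeatedly, we find that
  $y\in f+\End_R(L)$ for some $f\in K$. So $L'=(1+\varepsilon f)L_A$,
  whose content is generated by a unit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
  Both stacks are locally of finite type. It is enough to show that the
  morphism is an equivalence on $A$-points for every $A$ as above, for
  then it is representable, \'etale and bijective.

  Let $E'$ be an $A$-point of $\MM(E)$. By Lemma~\ref{lem:traces}, we
  may regard its stalks as lattices in $W_A$. All but finitely many of
  them are the stalks of $E_A$. By Lemma~\ref{lem:lattice}, their
  contents form a line bundle $\mathcal{L}$ on $X\times\mathrm{Spec}\,A$,
  and $E'=\mathcal{L}\otimes E_U$ for $A$-points $U_x$ of $\Gr(E_x)$.
  Here we use that $\Gr(E_x)$ is a reduced point for $x\notin D$.

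  An isomorphism $\mathcal{L}\otimes E_U\to\mathcal{L}'\otimes E_{U'}$
  is generically a scalar, again by Lemma~\ref{lem:traces}. Comparing
  contents, we see that it comes from a unique isomorphism
  $\mathcal{L}\to\mathcal{L}'$, and then $U=U'$.
\end{proof}

\begin{example}
  Let $N'\neq0$ be a representation of an acyclic quiver. Adjoin two
  vertices $u$ and $v$, each carrying the space $\CC$. For every vector
  in a homogeneous basis of $N'$, add an arrow from $u$ which sends $1$
  to that vector, and an arrow to $v$ given by the corresponding
  coordinate. Take the constant untwisted bundle with this fibre.
  Finally add an arrow $v\to u$, twisted by $\OO(-x)$ and carrying the
  canonical section of $\OO(x)$.

  The resulting bundle $E$ is simple away from $x$. At $x$ it has top
  $S_u$ and socle $S_v$, and it is regular. The non-zero proper
  subrepresentations of $E_x$ correspond to the subrepresentations of
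  $N'$. Hence $\Pic(X)\times\Gr_e(N')$ is open and closed in $\MM(E)$,
  for every $e$. Reineke \cite{reineke} proved that every projective
  variety is isomorphic to some $\Gr_e(N')$. So every projective
  variety occurs as a factor in a Hitchin fibre of stable quiver
  bundles.
\end{example}

\section{Jacobians}
\label{sec:jacobians}

So far the degrees $\deg E=(\deg E_i)_i$ have been allowed to vary. In
this section we show that the factors $\Gr(E_x)$ contribute only
finitely many points in the degree of a transverse bundle $E$. Consider
the linear form
\[
  \vartheta(e)=\langle e,\alpha\rangle-\langle\alpha,e\rangle,
\]
and call a non-zero subrepresentation $U\subset E_x$ \emph{balanced} if
$\vartheta(\dimv U)=0$.

\begin{theorem}
  \label{thm:degree}
  Let $E$ be transverse, and let $E'=\mathcal{L}\otimes E_U$ be a point
  of $\MM(E)$. Then
  \begin{equation}
    \label{eq:inequality}
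    \vartheta(\deg E')-\vartheta(\deg E)\geq
    \sum_{x\in D}\dim_{U_x}\Gr(E_x).
  \end{equation}
  The balanced subrepresentations of each $E_x$ form a chain. The
  moduli space of bundles with the same traces and degrees as $E$ is a
  finite disjoint union of copies of the Jacobian of $X$. There is one
  copy for each choice of balanced subrepresentations $(U_x)_{x\in D}$
  such that $\sum_x\dimv U_x\in\ZZ\alpha$.
\end{theorem}

\begin{proof}
  Let $N=E_x$ and $U\neq0,N$. Using (B) and the vanishing of
  $\Hom(N/U,U)$, we obtain
  \begin{equation}
    \label{eq:theta}
    \vartheta(\dimv U)=\dim\Hom(U,N/U)+\bigl(\dim\Ext^1(N/U,U)-1\bigr).
  \end{equation}
  The first term is $\dim_U\Gr(N)$. The second is non-negative, because
  $N$ is indecomposable. We also have $\vartheta(\alpha)=0$ and
  \begin{equation}
    \label{eq:degrees}
    \deg E'=\deg E+(\deg\mathcal{L}-|D|)\,\alpha+\sum_{x\in D}\dimv U_x.
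  \end{equation}
  This proves \eqref{eq:inequality}. If $\deg E'=\deg E$, it also shows
  that every $U_x$ is balanced, and so is an isolated reduced point of
  $\Gr(E_x)$. For a given choice of the $U_x$, equation
  \eqref{eq:degrees} allows $\deg E'=\deg E$ precisely when
  $\sum_x\dimv U_x\in\ZZ\alpha$, and it then determines
  $\deg\mathcal{L}$. The description of the moduli space now follows
  from Theorem~\ref{thm:hecke}.

  Finally, suppose that $U,U'\subset N$ are balanced and incomparable.
  Their intersection $U_0$ contains the socle. The values of
  $\vartheta$ on $U_0$ and on $U+U'$ are non-negative and add up to
  zero, so $U_0$ is balanced. By \eqref{eq:theta},
  $\Ext^1(N/U_0,U_0)$ has dimension one. But it maps onto
  \[
    \Ext^1(U/U_0,U_0)\oplus\Ext^1(U'/U_0,U_0),
  \]
  and both summands are non-zero, because $U$ and $U'$ have simple
  socle. This is a contradiction.
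\end{proof}

\begin{example}
  Take one loop, twisted by a bundle $M$ of rank $m\geq2$. Thus we
  consider maps $M\otimes E\to E$, with no integrability condition. Let
  $E$ be transverse of rank $n$. A subrepresentation of $E_x$ of
  dimension $s$, with $0<s<n$, has
  $\dim\Ext^1(U,E_x/U)\geq(m-1)s(n-s)$. So $D$ is empty unless $m=n=2$,
  and then $E$ is determined by its traces up to tensoring by a line
  bundle. If $m=n=2$ and $D$ is non-empty, each $E_x$ with $x\in D$ has
  two non-zero subrepresentations, both balanced. The fibre in the
  degree of $E$ then consists of $2^{|D|-1}$ Jacobians.
\end{example}

The cyclic case, which is known from
\cite{bnr,schaposnik,lee-peon}, can be put in the same form. We record
it for use in the next section.

\begin{proposition}
  \label{prop:cyclic}
  Let $E$ have ranks $(n,\dots,n)$ on a cyclic block of length $r$, and
  suppose that its spectral curve $Y$ is transverse. If $Z$ is the set
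  of zeros of $\lambda$, then
  \[
    \MM(E)\cong\Pic(Y)\times\{1,\dots,r\}^Z.
  \]
\end{proposition}

\begin{proof}
  Direct image identifies line bundles on the smooth curve $Y$ with
  twisted endomorphisms having the given characteristic polynomial
  \cite[Proposition~3.6]{bnr}, and this holds in families. Apply this
  at each vertex. The maps $\phi_a$ intertwine the composites around
  the cycle, so they are $\OO_Y$-linear. Hence $\MM(E)$ is the stack of
  twisted quiver bundles of ranks $(1,\dots,1)$ on $Y$ whose maps have
  product $\lambda$. For $r=1$ this is $\Pic(Y)$. For $r>1$, exactly
  one map vanishes at each point of $Z$, and it does so simply. Such a
  bundle is regular, and its fibres at $Z$ are uniserial with $r$
  distinct composition factors. Now apply Theorem~\ref{thm:hecke} on
  each component of $Y$.
\end{proof}

\section{Extensions}
\label{sec:extensions}

We can now treat an arbitrary quiver and rank vector. For twisted
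$Q$-bundles $V$ and $F$, the formula in \eqref{eq:complex} defines the
complex of sheaves of \cite{gothen-king},
\begin{equation}
  \label{eq:sheaf-complex}
  \bigoplus_i\shom(V_i,F_i)\lto
  \bigoplus_a\shom(M_a\otimes V_{ta},F_{ha}).
\end{equation}
Let $\NN(V,F)$ be its cokernel. Suppose that the generic fibres of $V$
and $F$ have no composition factor in common. Then
\eqref{eq:sheaf-complex} is injective, $\NN(V,F)$ has rank
$-\langle\rk V,\rk F\rangle$, and extensions $0\to F\to F'\to V\to0$
are classified by
\begin{equation}
  \label{eq:ext}
  \Ext^1(V,F)=H^0(X,\NN(V,F)).
\end{equation}
This is a case of \cite[Theorem~5.1]{gothen-king}, and it can also be
seen directly. On an affine open set, an extension splits at each
vertex, and so is classified by a section of the cokernel. Isomorphisms
between extensions are unique, so the local extensions glue.

\begin{theorem}
  \label{thm:general}
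  Let $E$ be a twisted $Q$-bundle of rank vector $\alpha$ with
  transverse contraction, and let $u_1,\dots,u_s$ be the parts of
  $\alpha$, ordered as in Lemma~\ref{lem:order}. A twisted $Q$-bundle
  $E'$ lies in $\MM(E)$ if and only if it has a filtration
  \[
    0=F_0\subset F_1\subset\dots\subset F_s=E'
  \]
  whose factors $V^j=F_j/F_{j-1}$ are as follows.
  \begin{itemize}
  \item If $u_j=\beta_c$ for a non-cyclic block, then $V^j$ is a point
    of $\MM(\rho_c(E))$, given by a line bundle on $X$ and
    subrepresentations as in Theorem~\ref{thm:hecke}.
  \item If $u_j=\beta_c$ for a cyclic block, then $V^j$ is a point of
    $\MM(\rho_c(E))$, given by a line bundle on the spectral curve and
    the finite data of Proposition~\ref{prop:cyclic}.
  \item If $u_j=\gamma_i\epsilon_i$, then $V^j$ is any vector bundle of
    rank $\gamma_i$, placed at the vertex $i$.
  \end{itemize}
  The filtration is unique. Given $F_{j-1}$ and $V^j$, the extensions
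  $F_j$ are classified by the sections of $\NN(V^j,F_{j-1})$. This
  sheaf is an iterated extension of the sheaves $\NN(V^j,V^l)$ for
  $l<j$, which have ranks $-\langle u_j,u_l\rangle$.
\end{theorem}

\begin{proof}
  Traces are additive in filtrations and are preserved by contraction.
  So every bundle with such a filtration lies in $\MM(E)$.

  Conversely, let $E'$ lie in $\MM(E)$. Its generic fibre has the same
  character, and hence the same composition factors, as the generic
  fibre of $\rho(E)\oplus\bigoplus_iS_i^{\gamma_i}\otimes\OO_X$. These
  factors are distributed among the parts of $\alpha$. No factor
  belongs to two parts: those belonging to $\beta_c$ are supported on
  the whole of $c$, and a vertex with $\gamma_i>0$ has no loop, so it
  is not a block by itself.

  Let $W$ and $W'$ be factors belonging to $u_j$ and $u_l$, with $j<l$.
  Their Euler form is $-\dim_K\Ext^1(W,W')$. Summing over all such
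  pairs, with multiplicities, gives $\langle u_j,u_l\rangle=0$, so all
  these groups vanish. The generic fibre of $E'$ therefore has a unique
  filtration whose $j$th quotient has the factors belonging to $u_j$.
  It extends uniquely to a filtration of $E'$ by saturated subobjects.

  If $u_j=\beta_c$, then $V^j$ is supported on $c$ and has the same
  traces as $\rho_c(E)$ at the generic point, hence everywhere. If
  $u_j=\gamma_i\epsilon_i$, then $V^j$ is supported at a vertex without
  loops, so it is just a vector bundle. The classification of the
  extensions is \eqref{eq:ext}. The last assertion follows from the
  snake lemma, since \eqref{eq:sheaf-complex} is injective for each
  pair $(V^j,V^l)$ with $l<j$.
\end{proof}

\begin{remark}
  The vector bundles and extensions in Theorem~\ref{thm:general} cannot
  be dispensed with. If $Q$ is acyclic, there are no traces and the
  fibre is the whole of $\MM_\alpha$. In that case the theorem simply
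  rebuilds a quiver bundle one vertex at a time. What it shows in
  general is that, once the traces are fixed, the oriented cycles
  contribute only line bundles and the local data described above.
\end{remark}

\end{document}
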